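\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\cbar{\widehat{\C}}
\def\JJJ{\mathcal J}
\def\KKK{\mathcal K}
\def\smm{\setminus}
\def\e{\varepsilon}
\def\al{\alpha}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Annular systems and quasisymmetric \\ types of Julia sets
\footnote{2020 Mathematics Subject Classification: 37F10, 37F20, 30L10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove a conjecture of Luo, Mj and Mukherjee, according to which homeomorphic hyperbolic Julia sets of conformal dimension one are quasisymmetric. We give two infinite families of counterexamples. In the first, the degree of a covering between annuli is determined by the geometry of the Julia set but not by its topology. The second consists of cubic polynomials with connected Julia sets. We also show that two Julia sets which are Cantor sets of circles are quasisymmetric if and only if their linear models are bi-Lipschitz equivalent.
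\end{abstract}

\section{Introduction}

The Julia set of a hyperbolic rational map changes by a quasiconformal homeomorphism when the map moves in its hyperbolic component. Its natural geometric type is therefore its class up to quasisymmetry. A basic problem is to decide how much finer this is than its topological type.

When the conformal dimension exceeds one, the two types are known to differ. Ha\"issinsky and Pilgrim used the conformal dimension to distinguish Julia sets which are Cantor sets of circles, and also Julia sets which are Sierpinski carpets \cite{HP}. Bonk, Lyubich and Merenkov proved that quasisymmetries between post-critically finite carpet Julia sets are M\"obius \cite{BLM}. Qiu and Yang showed that Cantor sets of circles can be made round \cite{QY}.

Sets of conformal dimension one are much more flexible. They include all connected Julia sets of hyperbolic polynomials \cite{Ki, Pa}. Luo, Mj and Mukherjee proved that large families of Julia sets and Kleinian limit sets shaped like the basilica are quasiconformally equivalent to each other, and proposed the following general statement \cite{LMM}.

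\vskip 0.24cm
\noindent{\bf Conjecture}. {\it Let $K_1$ and $K_2$ be limit sets of hyperbolic conformal dynamical systems, such as hyperbolic rational maps or convex cocompact Kleinian groups. If they have conformal dimension one and are homeomorphic, then they are quasisymmetric.}
\vskip 0.24cm

\noindent They also state a geometrically finite version, of which this is a special case.

In this work we show that the conjecture is false. Our starting point is the work of Cui, Peng and Tan \cite{CPT}. They extract from a rational map an {\it annular system}, that is, a family of coverings between essentially nested annuli. Its curves are parametrized by a piecewise linear map of intervals, and the rest of the sphere falls into copies of small Julia sets arranged along a tree. Their {\it folding} surgery produces maps for which the small Julia sets and the degrees on the annuli are prescribed.

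In \cite{CPT} the linear model is a topological coding. We give it slopes equal to the covering degrees, and show that the resulting distances are preserved, up to a bounded factor, by quasisymmetries. A Cantor set of curves forces the conformal dimension above one. So we fold in such a way that the curves form only a convergent sequence. The conformal dimension is then one and the topology does not depend on the degree, but the degree survives as the rate of convergence.

These examples are disconnected. To get connected ones, we let two chains of Fatou domains, taken from two different small Julia sets, converge to the same periodic point. The invariant is then the ratio of two rates of convergence.

Both invariants have relatives in group theory. The bi-Lipschitz behavior of boundary maps transverse to a family of parallel curves appears in \cite{FM, Dy}. The ratio of rates is a dynamical version of the relative stretch factors of Cashen and Martin \cite{CM}, who used them to distinguish hyperbolic groups with homeomorphic boundaries. Our cubic polynomials are intertwinings in the sense of Epstein and Yampolsky \cite{EY}.

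\vskip 0.24cm
{\bf Statements}. An embedding $h$ is {\bf quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-y|\le a|x-z|$ implies $|h(x)-h(y)|\le\eta(a)|h(x)-h(z)|$. The {\bf conformal dimension} of a set is the infimum of the Hausdorff dimensions of the Ahlfors regular spaces quasisymmetric to it. A set which contains an arc and has conformal dimension one still has it if Ahlfors regularity is dropped from the definition.

\begin{theorem}\label{seq}{\bf (a sequence of curves)}
For each $m\ge 2$ there is a hyperbolic rational map $f_m$ of degree $m+3$ such that every component of its Julia set is a point or a Jordan curve. These Julia sets have conformal dimension one and are all homeomorphic. No two of them are quasisymmetric.
\end{theorem}

\begin{theorem}\label{cubic}{\bf (connected Julia sets)}
For each $q\ge 1$ there is a post-critically finite hyperbolic cubic polynomial $p_q$ with the following properties. The Julia sets $\JJJ_{p_q}$ are connected and have conformal dimension one. Any two of them are equivalent under an orientation-preserving homeomorphism of the plane. If $q\ne q'$, no non-empty open subset of $\JJJ_{p_q}$ embeds quasisymmetrically in $\JJJ_{p_{q'}}$.
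\end{theorem}

Let $f$ be a hyperbolic rational map whose Julia set is a Cantor set of circles. Then $\JJJ_f$ is the non-escaping set of an annular system
$$
f:\,A_1\cup\cdots\cup A_n\to A.
$$
Here the $A_i\Subset A$ are essential annuli with disjoint closures, and $f:A_i\to A$ is a covering of degree $d_i$. One has $\sum 1/d_i<1$, and all such degrees with $n\ge2$ occur \cite{QYY, QY}. The {\bf linear model} $C_f$ is a self-similar Cantor set in $\R$ made of $n$ disjoint copies of itself, scaled by the factors $1/d_i$.

\begin{theorem}\label{cantor}{\bf (a Cantor set of curves)}
Let $f$ and $g$ be hyperbolic rational maps whose Julia sets are Cantor sets of circles. Then $\JJJ_f$ and $\JJJ_g$ are quasisymmetric if and only if $C_f$ and $C_g$ are bi-Lipschitz equivalent.
\end{theorem}

\begin{corollary}\label{same}
Infinitely many quasisymmetry classes of such Julia sets have conformal dimension $3/2$.
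\end{corollary}

We use the following conventions.

\indent $\bullet$ $\JJJ_f$ is the Julia set of $f$, and $\KKK_p$ is the filled Julia set of a polynomial $p$. \\
\indent $\bullet$ We choose coordinates so that Julia sets lie in $\C$, and use the Euclidean metric. The open disk with center $x$ and radius $r$ is $D(x,r)$. \\
\indent $\bullet$ $a\asymp b$ means that $a/b$ stays between two positive constants.

\vskip 0.24cm
{\bf Outline of the paper}. In \S2 we recover the degree of a covering from the metric, and prove Theorem \ref{cantor}. In \S3 we carry out the folding and prove Theorem \ref{seq}. Theorem \ref{cubic} is proved in \S4.

\section{Degrees as quasisymmetric invariants}

In this section we attach a number to each pair of disjoint compact sets. Up to a bounded factor, it is preserved by quasisymmetries and is multiplied by the degree under pullback.

\subsection{A covering number}

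Let $E,F\subset\C$ be disjoint non-empty compact sets and let $0<a\le 1/2$. Denote by $N_a(E,F)$ the least number of disks $D(x,a\dist(x,F))$, with $x\in E$, needed to cover $E$. Set $N=N_{1/2}$. Then
\begin{equation}\label{Na}
N(E,F)\le N_a(E,F)\le C(a)\,N(E,F).
\end{equation}
Indeed, if $r=\dist(x,F)$, all points of $D(x,r/2)$ are at distance at least $r/2$ from $F$, and a maximal $(ar/2)$-separated subset of $E\cap D(x,r/2)$ has at most $C(a)$ points.

\begin{lemma}\label{inv}
If $h:E\cup F\to\C$ is $\eta$-quasisymmetric, then $N(h(E),h(F))\asymp N(E,F)$, with constants depending only on $\eta$.
\end{lemma}

\begin{proof}
Choose $a$ with $\eta(a)<1/2$. Let $x,y\in E$ satisfy $|x-y|<a\dist(x,F)$. Then $|h(x)-h(y)|\le\eta(a)|h(x)-h(z)|$ for every $z\in F$. Hence $N(h(E),h(F))\le N_a(E,F)$. Now use (\ref{Na}), and repeat the argument for $h^{-1}$.
\end{proof}

\begin{lemma}\label{cover}
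Let $A\subset\C$ be an annulus, $S\subset A$ a compact set and $c>0$. Let $E,F\subset S$ be non-empty compact sets with $\dist(E,F)\ge c$. Then for every domain $A'\subset\C$ and every holomorphic covering $\pi:A'\to A$ of degree $d$,
$$
N(\pi^{-1}(E),\pi^{-1}(F))\asymp d,
$$
with constants depending only on $A$, $S$ and $c$.
\end{lemma}

\begin{proof}
Write $E'=\pi^{-1}(E)$ and $F'=\pi^{-1}(F)$. Choose $\delta<c$ so small that any two points of $S$ are joined by a path of bounded length whose $\delta$-neighborhood lies in $A$.

Let $x'\in E'$ and $x=\pi(x')$. Let $\psi$ be the inverse branch of $\pi$ on $D(x,\delta)$ with $\psi(x)=x'$, and set $r=|\psi'(x)|$. The image of $\psi$ misses $F'$, and contains $D(x',\delta r/4)$ by the Koebe theorem. Continuing $\psi$ along a path from $x$ to $F$ and using the distortion theorem, we obtain
$$
\delta r/4\le\dist(x',F')\le C_1r.
$$

By the distortion theorem there is also a uniform $\delta'>0$ such that $\psi(D(x,\delta'))\subset D(x',\delta r/8)$. Cover $E$ by a bounded number of disks $D(x,\delta')$ with $x\in E$. Each has $d$ lifts. So $N(E',F')\le C_2d$.

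Set $a=\min\{1/2,\delta/(4C_1)\}$. Then $\pi$ is injective on each disk $D(x',a\dist(x',F'))$. A point of $E$ has $d$ preimages, so $N_a(E',F')\ge d$. We conclude by (\ref{Na}).
\end{proof}

\subsection{Cantor sets of circles}

\noindent{\it Proof of Theorem \ref{cantor}}. The components of $\JJJ_f$ and the points of $C_f$ are both indexed by itineraries in $\{1,\cdots,n\}^{\N}$. Denote by $K_x$ the component corresponding to $x\in C_f$.

Let $x\ne y$. Let $(i_0,\cdots,i_{k-1})$ be the longest common initial part of their itineraries, and set $d=d_{i_0}\cdots d_{i_{k-1}}$. Then $|x-y|\asymp 1/d$. The curves $K_x$ and $K_y$ lie in one component $A'$ of $f^{-k}(A)$, and $f^k:A'\to A$ has degree $d$. Their images lie in two different annuli $A_i$, and they are the full preimages of these images in $A'$. By Lemma \ref{cover},
\begin{equation}\label{lin}
N(K_x,K_y)\asymp\frac1{|x-y|}.
\end{equation}
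A quasisymmetry $\JJJ_f\to\JJJ_g$ maps components to components, so it induces a bijection $C_f\to C_g$. This bijection is bi-Lipschitz by (\ref{lin}) and Lemma \ref{inv}.

Conversely, Qiu and Yang \cite{QY} proved that $\JJJ_f$ is quasisymmetric to $C_f\times S^1$, and likewise for $g$. A bi-Lipschitz map $C_f\to C_g$ gives one between these products. \qed

\vskip 0.24cm
\noindent{\it Proof of Corollary \ref{same}}. The conformal dimension of $\JJJ_f$ is $1+s$, where $\sum d_i^{-s}=1$ \cite{HP, QY}. For a prime $k$, take $n=k$ and $d_1=\cdots=d_n=k^2$. Then $s=1/2$. By a theorem of Falconer and Marsh \cite{FaM}, if two such Cantor sets with constant ratios $1/d$ and $1/d'$ are bi-Lipschitz equivalent, then $d$ and $d'$ have a common power. So distinct primes give distinct classes. \qed

\section{A sequence of Jordan curves}

We prove Theorem \ref{seq} in this section. Fix $m\ge 2$.

\subsection{The folding}

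For a small parameter $\e>0$, set
$$
v(z)=z+z^{-2},\qquad g(z)=\frac1{1+\e v(z)},
$$
and consider the closed disks
$$
T=\{z:\,|1/z-1|\le 1/10\},\qquad B=\{z:\,|z|\le\e^2\}.
$$
The following facts are immediate when $\e$ is small.

(a) $g$ maps each of $T$ and $B$ into its own interior. Its critical points are the fixed point $0$ and the three roots of $z^3=2$, which are mapped into $T$.

(b) The set $g^{-1}(\cbar\smm T)=\{|v|>1/(10\e)\}$ consists of two Jordan domains $D_1\supset B$ and $D_2\ni\infty$, on which $g$ has degree two and one. They shrink to $0$ and $\infty$ as $\e\to0$.

(c) The component $B'$ of $g^{-1}(B)$ in $D_2$ is a closed Jordan disk containing $\infty$, and $|z|\asymp\e^{-3}$ on its boundary.

The map $g:D_1\to\cbar\smm T$ is quadratic-like and fixes its critical point. So its Julia set is a Jordan curve $C_0$ surrounding $B$. Let $C_1$ be the preimage of $C_0$ in $D_2$. Both curves separate $0$ from $\infty$ and lie in $\{\e^2<|z|<\e^{-4}\}$.

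Set $P(z)=\e^{4m+2}z^m$. It maps the circle $|z|=\e^{-4}$ onto $\partial B$, and preserves the circle
$$
Z=\{|z|=\rho\},\qquad\rho=\e^{-(4m+2)/(m-1)}>\e^{-4}.
$$
Define $F=g$ outside $B'$, and $F=P$ on $\{|z|\ge\e^{-4}\}$. On the remaining annulus, define $F$ to be a quasiregular branched covering of degree $m+1$ onto $B$ with these boundary values. This is the folding of an annulus onto a disk used in \cite[\S8]{CPT}; for the quasiregular construction see \cite{BF}.

The map $F$ is quasiregular of degree $m+3$. Since $F(B)\subset B$, each orbit visits the folded annulus at most once. By Shishikura's surgery principle \cite{BF}, $F$ is quasiconformally conjugate to a rational map $f_m$. All critical values of $F$ lie in $T\cup B\cup\{\infty\}$, so $f_m$ is hyperbolic. Its Julia set corresponds to
$$
J=\{z:\,F^n(z)\notin T\cup B\cup\{|z|>\rho\}\text{ for all }n\ge0\}.
$$
The sets $J$ and $\JJJ_{f_m}$ are quasisymmetric, and we work with $J$.

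\subsection{Decomposition of the Julia set}

Assign to a point of $J$ the symbol $1$, $2$ or $3$ according as it lies in $D_1$, in $D_2\smm B'$ or in $\{|z|\ge\e^{-4}\}$. This partitions $J$ into three compact sets and gives each point an itinerary.

Define $C_{n+2}=P^{-1}(C_n)$ for $n\ge0$. These are Jordan curves. The sets of points of $J$ with itineraries $3^k1^\infty$, $3^k21^\infty$ and $3^\infty$ are $C_{2k}$, $C_{2k+1}$ and $Z$, respectively. So all these curves are components of $J$. Set
$$
Y=Z\cup\bigcup_{n\ge0}C_n,\qquad Y'=Y\smm C_0\subset D_2.
$$

For $j=0,1$, parametrize $C_j$ by $\theta\mapsto\rho\exp(i\theta+\omega_j(\theta))$, with $\omega_j$ continuous and $2\pi$-periodic. Then $C_{2k+j}$ is parametrized by
$$
\theta\mapsto\rho\exp\big(i\theta+m^{-k}\omega_j(m^k\theta)\big).
$$
These parametrizations converge uniformly to that of $Z$. Hence $Y$ and $Y'$ are both homeomorphic to
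$$
Y_*=S^1\times\{0,1,1/2,1/3,\cdots\},
$$
which does not depend on $m$. On the other hand, Lemma \ref{cover} applied to the iterates of $P$ gives
\begin{equation}\label{rate}
N(C_n,Z)\asymp m^{n/2}.
\end{equation}

We say that $x\in J$ has a {\bf transition} at time $n\ge1$ if $F^{n-1}(x)$ has symbol $1$ or $2$, and $F^n(x)$ has symbol $2$ or $3$. Equivalently, $F^{n-1}(x)\in g^{-1}(D_2)$. The points with no transition are exactly the points of $Y$.

A {\bf cell} of generation $n\ge1$ is a component of $F^{-(n-1)}(g^{-1}(D_2))$.

\begin{lemma}\label{cell}
Let $\Omega$ be a cell of generation $n$. \\
\indent (1) $F^n:\Omega\to D_2$ is conformal, and $J\cap\Omega$ is open and closed in $J$. \\
\indent (2) The diameter of $\Omega$ tends to zero uniformly as $n\to\infty$. \\
\indent (3) A cell of generation $k\ge n$ is either contained in $\Omega$ or disjoint from it.
\end{lemma}

\begin{proof}
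The closure of $D_2$ contains no critical value of $g$. So $g^{-1}(D_2)$ consists of three Jordan domains, each mapped conformally onto $D_2$. Their closures miss $B'$, and also the set $T\cup B\cup\{\infty\}$. The latter is forward invariant, and contains the critical values of $F$ and the image of the folded annulus. Thus all inverse branches of $F^{n-1}$ are defined and conformal near these closures. Since $F^{n+1}(\partial\Omega)\subset T$, we get (1). Statement (2) follows from the hyperbolicity of $f_m$.

Let $\Omega'$ have generation $k>n$. Then $F^k(\partial\Omega)\subset T$, while $F^k(\Omega')=D_2$ misses $T$. So $\Omega'$ misses $\partial\Omega$. This proves (3), the case $k=n$ being trivial.
\end{proof}

For a cell $\Omega$ of generation $n$, set $Y_\Omega=(F^n|_\Omega)^{-1}(Y')$. It consists of the points of $J\cap\Omega$ whose last transition occurs at time $n$. We call the sets $Y_\Omega$ the {\bf stacks} of generation $n$, and $Y$ the stack of generation zero. The stacks are pairwise disjoint, and each is a bi-Lipschitz copy of $Y$ or $Y'$.

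A point of $J$ in no stack has infinitely many transitions. It lies in arbitrarily small cells, so it is a component of $J$. Thus the other components of $J$ are exactly the curves of the stacks.

We use the following uniqueness theorem for dense amalgams.

\begin{theorem}\label{amalgam}{\bf (\'Swi\k{a}tkowski \cite{Sw})}
Let $Y_*$ be a non-empty compact metric space. Up to homeomorphism, there is only one compact metric space containing a countably infinite family of disjoint copies of $Y_*$ such that: \\
\indent (1) their diameters tend to zero; \\
\indent (2) each copy is nowhere dense, and their union is dense; \\
\indent (3) any two points which do not lie in the same copy are separated by an open and closed set that contains every copy it meets.
\end{theorem}

\begin{proposition}\label{homeo}
The homeomorphism type of $J$ does not depend on $m$.
\end{proposition}

\begin{proof}
We check the three conditions for the family of stacks. Condition (1) follows from Lemma \ref{cell} (2), as each generation is finite.

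The stacks contain the backward orbit of $Z$, so their union is dense. The inverse of $g:D_2\to\cbar\smm T$ maps $\overline{D_2}$ into $D_2$. Its fixed point lies in $J$ and has a transition at every time. The backward orbit of this point is dense in $J$ and misses all stacks. This gives (2).

Let $\Omega$ be a cell of generation $n$. It misses every stack of smaller generation, since the points of such a stack have no transition at time $n$. By Lemma \ref{cell} (3), it contains or misses every other stack. So $J\cap\Omega$ is an open and closed set which contains every stack it meets.

Now let $x\ne y$ be points of $J$ not in the same stack. If one of them lies in no stack, a small cell around it separates the two. Otherwise we may assume that $x\in Y_\Omega$ and that the stack of $y$ has no larger generation. Then $y\notin\Omega$, because $Y_\Omega$ is the only stack of its generation in $\Omega$. This gives (3).
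\end{proof}

\subsection{Conformal dimension}

\begin{proposition}\label{dim}
The set $J$ has conformal dimension one.
\end{proposition}

\begin{proof}
We first note that the quasisymmetry class of $J$ does not depend on $\e$. Let $W$ be the complement of $T\cup B\cup\{|z|\ge2\rho\}$. Then $F^{-1}(W)\Subset W$, the map $F:F^{-1}(W)\to W$ is an unbranched holomorphic covering, and $J$ is its non-escaping set. This covering is given by $g$ and $P$, which depend holomorphically on $\e$. It persists, with the same $W$, for nearby complex values of $\e$. Its inverse branches contract the hyperbolic metric of $W$ uniformly near $J$, so $J$ moves holomorphically. The claim follows from the $\lambda$-lemma \cite{MSS}.

Fix $s>1$. We show that $J$ has Hausdorff dimension at most $s$ when $\e$ is small. Measure derivatives in the metric $|dz|/|z|$. Then
$$
\|P'(z)\|=m,\qquad\|g'(z)\|=|1-g(z)|\cdot\left|\frac{zv'(z)}{v(z)}\right|.
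$$
As $\e\to0$, the quantity $|zv'/v|$ tends uniformly to $2$ on $D_1$ and to $1$ on $D_2$, while $|1-w|$ tends uniformly to $1$ on $D_1$ and to $\infty$ on $D_2$.

Choose $c>0$ with $2^{1-s}+2c<1$. Set $\varphi=1$ on $J\cap D_1$ and $\varphi=c$ on $J\cap D_2$, and define
$$
L\varphi(x)=\sum_{F(y)=x}\|F'(y)\|^{-s}\varphi(y).
$$
A point of $J$ has two preimages with symbol $1$, one with symbol $2$ and $m$ with symbol $3$. Therefore, as $\e\to0$,
$$
L\varphi\le\left\{\begin{array}{ll}
2^{1-s}+c+c\,m^{1-s}+o(1) & \text{ on }J\cap D_1,\\
c\,m^{1-s}+o(1) & \text{ on }J\cap D_2.
\end{array}\right.
$$
So for small $\e$ there is $\kappa<1$ with $L\varphi\le\kappa\varphi$. It follows that the sums $\sum_{F^n(y)=x}\|(F^n)'(y)\|^{-s}$ decay exponentially.

The set $J$ is a conformal expanding repeller. So it is Ahlfors regular, and its dimension is at most $s$ by Bowen's formula \cite{PU}. Since $s>1$ is arbitrary and $J$ contains a circle, the proposition follows.
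\end{proof}

\noindent{\it Proof of Theorem \ref{seq}}. By Propositions \ref{homeo} and \ref{dim}, it remains to show that $m$ is a quasisymmetric invariant. Let $\tilde J$ be the set built from an integer $\tilde m$, and let $h:J\to\tilde J$ be a quasisymmetry.

The curves $h(C_n)$ are components of $\tilde J$ converging to $h(Z)$. Their diameters are bounded below, so they lie in finitely many stacks. The stacks are compact and disjoint, so all but finitely many of these curves lie in the stack containing $h(Z)$. Hence $h(Z)$ is the limit curve of that stack. Applying the same argument to $h^{-1}$, we see that all but finitely many curves of that stack have the form $h(C_n)$.

Thus $h$ induces a bijection $\sigma$ between two cofinite subsets of $\N$. By (\ref{rate}) and Lemma \ref{inv}, $m^{n/2}\asymp\tilde m^{\sigma(n)/2}$. That is,
$$
\sigma(n)=\frac{\log m}{\log\tilde m}\,n+O(1).
$$
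If the slope were less than one, $\sigma$ would not be injective. If it were greater than one, $\sigma$ would omit infinitely many integers. So $m=\tilde m$. \qed

\section{Connected Julia sets}

We prove Theorem \ref{cubic} here. Throughout this section, polynomials are post-critically finite and hyperbolic. Their Julia sets are connected and locally connected. They have conformal dimension one by \cite{Ki}, or by \cite{Pa}.

\subsection{Beaded Julia sets}

We recall some standard facts from \cite{DH, Po}. Let $p$ be such a polynomial. We call the closure of a bounded Fatou domain a {\bf bead}. Beads are closed Jordan disks whose diameters tend to zero, and their boundaries are the only Jordan curves in $\JJJ_p$. Each bead has a center and internal rays.

Any two points of $\KKK_p$ are joined by a unique {\bf regulated arc} $[x,y]$, which meets each bead along internal rays. A Julia point is a cut point of $\KKK_p$ if and only if at least two external rays land at it, and if and only if it is interior to a regulated arc. Two regulated arcs which end at a Julia point $x$ in the same component of $\KKK_p\smm\{x\}$ share a terminal segment.

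A {\bf Hubbard tree} $H$ is the regulated hull of a finite invariant set containing the critical points. A regulated arc between two centers is mapped into $H$ by some iterate. Centers accumulate at every Julia point, so every cut point lies on such an arc.

A point common to two beads will be called a {\bf contact}.

\begin{definition}
The polynomial $p$ is {\bf beaded} if the following hold. \\
\indent (B1) Exactly two external rays land at each cut point. \\
\indent (B2) Each regulated arc between two centers is a locally finite union of internal rays outside a finite set. Each point of this set is a limit of contacts of the arc from both sides. Such points are called {\bf junctions}. \\
\indent (B3) There is at least one junction.
\end{definition}

Suppose that $p$ is beaded. Every cut point is a contact or a junction. By (B1), a contact lies on exactly two beads, and a junction lies on none. Both kinds of points are preserved by pullback, since $p$ has no critical point in $\JJJ_p$. So junctions are dense in $\JJJ_p$. Each bead carries a contact, namely the point where an arc from its center to another center leaves it. By pullback, contacts are dense in the boundary of each bead.

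\begin{proposition}\label{unique}
The Julia sets of any two beaded polynomials are equivalent under an orientation-preserving homeomorphism of the plane.
\end{proposition}

\begin{proof}
Let $p$ be beaded, and enumerate its junctions. A {\bf limb} $L$ with root $x$ is the closure of a component of $\KKK_p\smm\{x\}$, where $x$ is a cut point. It has type I if $x$ is a contact, and type II if $x$ is a junction. The angles of the rays landing on $L$ form a closed arc $I(L)\subset\R/\Z$, bounded by the two angles of $x$.

\vskip 0.24cm
{\bf Children of a limb}. Let $z$ be the junction of least index in $L\smm\{x\}$, and let $y$ be the first junction after $x$ on $[x,z]$. The arc $[x,y]$ passes through a chain of beads $B_i$, indexed by $\N$ in type I and by $\Z$ in type II. The {\bf children} of $L$ are the limb beyond $y$, which has type II, and the limbs facing away from the chain whose roots are the contacts of the $B_i$ not on $[x,y]$. The latter have type I.

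The children are pairwise disjoint and miss $x$. An arc from $x$ to a point of $L$ can leave $[x,y]$ only at $y$ or at a center. So every cut point in $L\smm\{x\}$ is either a contact on $[x,y]$ or a point of a child.

Consider the arcs $I(L')$ of the children $L'$, together with the angles of the contacts $B_i\cap B_{i+1}$. They occur along $I(L)$ in the following order. First, for increasing $i$, come the children on the right side of $B_i$, followed by one angle of $B_i\cap B_{i+1}$. Next comes the child at $y$. Last come the corresponding objects on the left side, in reverse order. The children on one side of one bead are ordered like $\Q$.

This pattern depends only on the type of $L$. So given two limbs of the same type, for two beaded polynomials, there is an order-preserving matching which takes children to children of the same type, and the pair of angles of each contact $B_i\cap B_{i+1}$ to such a pair.

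\vskip 0.24cm
{\bf Exhaustion}. Start with the two limbs at a junction $x_0$, and take children repeatedly. We claim that every junction $z$ occurs as a root. By induction, assume this for the junctions of smaller index. If $z$ never occurs, it lies in an infinite sequence of limbs $L_n$, each a child of the previous one. For large $n$, it is the junction of least index in $L_n$ other than the root. Then $L_{n+1}$ is the child at the first junction on the way to $z$. We obtain infinitely many junctions on one arc ending at $z$, which contradicts (B2).

Every contact lies on the arc from $x_0$ to some junction. So it occurs as well, either as a root or as a contact in one of the chains.

\vskip 0.24cm
{\bf The homeomorphism}. Let $\tilde p$ be another beaded polynomial. Match the two initial limbs of $p$ with those of $\tilde p$, and then match children recursively. We obtain a bijection from the angles of the cut points of $p$ onto those of $\tilde p$. It preserves the cyclic order and the pairs landing together. Both sets of angles are dense, being backward invariant. So the bijection extends to a homeomorphism $\Phi$ of $\R/\Z$.

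By (B1), two rays of $p$ land together if and only if their images under $\Phi$ do. Define a map between the basins of infinity by $(r,\theta)\mapsto(r,\Phi(\theta))$ in B\"ottcher coordinates. By Carath\'eodory's theorem it extends to a homeomorphism between their closures. It takes boundaries of beads to boundaries of beads. Extend it over each bead by the Schoenflies theorem. The result is a homeomorphism, because the diameters of the beads tend to zero.
\end{proof}

\subsection{The cubic polynomials}

An {\bf abstract Hubbard tree} is a finite tree with the following data. There is a map $\tau$ on the vertices, extended injectively to each edge. Each vertex $u$ has a local degree $\delta(u)\ge1$. There are additive angles in $\Q/\Z$ between the edges at $u$, non-zero for distinct edges, which are multiplied by $\delta(u)$ under $\tau$. A vertex is {\it Fatou} if its orbit contains a periodic vertex with $\delta>1$, and {\it Julia} otherwise. At a periodic Julia vertex with $k$ edges, the angles are multiples of $1/k$. The tree is {\bf expanding} if any two adjacent Julia vertices have non-adjacent images under some iterate.

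\begin{theorem}\label{poirier}{\bf (Poirier \cite{Po})}
An abstract Hubbard tree with $d=1+\sum(\delta(u)-1)\ge2$ is a Hubbard tree of a post-critically finite polynomial of degree $d$ if and only if it is expanding.
\end{theorem}

Fix $q\ge1$ and set $r=q+2$. We assemble our tree from pieces of the basilica $Q(z)=z^2-1$. Denote its fixed points by $\al<0<\beta$. Its minimal Hubbard tree $[-1,0]$ consists of two internal rays meeting at $\al$. So arcs between centers are finite unions of internal rays, and the cut points are the iterated preimages of $\al$.

Let $M$ be the limb with root $-\al$ which does not contain $0$. It corresponds to the angles in $[-1/6,1/6]$. Define the {\bf depth} of a point $x\in\KKK_Q$ to be the number of contacts other than $\al$ on the shortest regulated arc from $x$ to $[-1,0]$. Since $Q^{-1}([-1,0])=[-1,1]$, the map $Q$ lowers the depth by one on $M$ and preserves it elsewhere.

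For $j\in\Z/r\Z$, let $e_j$ be the landing point of the ray of angle $2^j/(2^r-1)$. These points are periodic and differ from $\al$. So they are not cut points, and they form a cycle of period $r$. Exactly $q$ of them lie in $M$, namely $e_0,\cdots,e_{r-3}$. Hence they have infinite depth, and each arc $[0,e_j)$ is a locally finite union of infinitely many internal rays.

\vskip 0.24cm
{\bf The first piece}. Let $H_*$ be the regulated hull of $-1$, $0$ and the $e_j$. It is invariant under $Q$, and its branch points are centers. Fix an integer $D>r$ larger than their depths. Take as vertices the $e_j$ and all centers and contacts in $H_*$ of depth at most $D$. With the local degrees and angles of $Q$, this is an abstract Hubbard tree.

Call the edge ending at $e_j$ a {\bf tail}, and the other edges {\bf short}. Short edges are mapped onto short edges. The map $Q^r$ sends each tail homeomorphically onto the union of itself and $2q$ short edges.

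\vskip 0.24cm
{\bf The second piece}. For $j\in\Z/r\Z$, let $S_j$ be a copy of the segment $[-1,\beta]$, with vertices $-1,\al,0,\beta$. Call $[0,\beta]$ its tail and the other two edges short. Define $\tau:S_j\to S_{j+1}$ to be $Q$ for $j=0$, and the identity otherwise. Give the vertex $0\in S_0$ local degree two and all other vertices local degree one. All angles between distinct edges are $1/2$. The map $\tau^r$ sends each tail homeomorphically onto the union of itself and two short edges.

\vskip 0.24cm
Attach each $S_j$ to $H_*$ by identifying its vertex $\beta$ with $e_j$, with angle $1/2$ between the two tails. The result is an abstract Hubbard tree $H$ with two vertices of local degree two, both periodic. It is expanding, since every edge has a Fatou endpoint. By Theorem \ref{poirier} it is a Hubbard tree of a cubic polynomial $p=p_q$, which is hyperbolic.

\begin{proposition}\label{beaded}
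The polynomial $p$ is beaded, and its junctions are the iterated preimages of the points $e_j$. There is $\lambda>1$ with the following property. At each junction $x$, a regulated arc through $x$ carries consecutive contacts $a_n\to x$ on one side and $b_n\to x$ on the other, with
\begin{equation}\label{two}
|a_n-x|\asymp\lambda^{-n/q},\qquad|b_n-x|\asymp\lambda^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
No edge of $H$ contains a sub-arc with endpoints in $\JJJ_p$ that is mapped homeomorphically onto itself by an iterate of $p$. Otherwise, adding the orbits of its endpoints as vertices would give a Hubbard tree of $p$ which is not expanding.

A periodic short edge begins with a periodic internal ray. By the preceding remark, this ray is the whole edge. By pullback, all short edges are internal rays.

Now pull back short edges along a tail by $p^r$. We obtain an infinite chain of internal rays converging to a Julia point fixed by $p^r$. By the same remark, this point is $e_j$. Thus $H\smm\{e_0,\cdots,e_{r-1}\}$ is a locally finite union of internal rays, and contacts accumulate at each $e_j$ along both tails. An arc between two centers is mapped into $H$ by some iterate, injectively between finitely many centers. This gives (B2), (B3) and the description of the junctions.

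Every cut point is eventually mapped to a periodic Julia vertex of $H$, and each such vertex has two edges. The rays landing at the points of its cycle cut out sectors, which are permuted by $p$ near the cycle. The sectors meeting $H$ are permuted among themselves, and hence so are the others. A sector missing $H$ contains no critical point, so $p$ triples its angular width. This cannot happen around a whole cycle of sectors. So every sector meets $H$, and (B1) follows.

Finally, list the contacts on the two tails at $e_j$ as $a_n\in H_*$ and $b_n\in S_j$. Then $p^r(a_{n+q})=a_n$ and $p^r(b_{n+1})=b_n$. Linearizing $p^r$ at $e_j$ gives (\ref{two}), with $\lambda=|(p^r)'(e_j)|$. The estimate passes to the other junctions, since $p$ is locally conformal on $\JJJ_p$.
\end{proof}

\noindent{\it Proof of Theorem \ref{cubic}}. The Julia sets are equivalent under homeomorphisms of the plane by Propositions \ref{unique} and \ref{beaded}. Let $V\subset\JJJ_{p_q}$ be open and non-empty, and let $h:V\to\JJJ_{p_{q'}}$ be a quasisymmetric embedding.

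Choose a junction $x\in V$, with contacts $a_n$ and $b_n$ as in (\ref{two}). The two chains of beads through these contacts converge to $x$, so their boundaries eventually lie in $V$. The map $h$ takes these boundaries to boundaries of distinct beads. The image beads form two chains converging to $x'=h(x)$, with consecutive contacts $h(a_n)$ and $h(b_n)$.

Joining consecutive centers along both chains, we obtain a regulated arc through $x'$. Contacts accumulate on it at $x'$, so $x'$ is a junction. Let $a'_n$, $b'_n$ and $\lambda'$ be given by Proposition \ref{beaded} at $x'$. Arcs ending at $x'$ on the same side share a terminal segment. So, up to shifts of the indices, the sequences $h(a_n)$ and $h(b_n)$ eventually coincide with $a'_n$ and $b'_n$ in one of the two possible orders.

By (\ref{two}), $|a_{qn}-x|\asymp|b_n-x|$. Since $h$ is quasisymmetric,
$$
|h(a_{qn})-x'|\asymp|h(b_n)-x'|.
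$$
In the first order this reads $(\lambda')^{-qn/q'}\asymp(\lambda')^{-n}$, so $q=q'$. In the second it reads $(\lambda')^{-qn}\asymp(\lambda')^{-n/q'}$, so $q=q'=1$. \qed

\subsection{Perspectives}

We close with three remarks.

(1) The two obstructions are of different kinds. The second is carried by cut points, while no component of the Julia sets in Theorem \ref{seq} has a cut point. A corrected conjecture has to take both into account. We do not know whether there are further obstructions in conformal dimension one.

(2) Our connected examples use two critical points, one for each small Julia set. We do not know whether homeomorphic Julia sets of hyperbolic quadratic polynomials are always quasisymmetric.

(3) Theorem \ref{cantor} identifies the classification of Cantor sets of circles with the bi-Lipschitz classification of self-similar Cantor sets whose ratios are reciprocals of integers. We do not solve the latter problem here.

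\end{document}
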